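# String equation: rigidity of the Physical solution and its limit of infinite order

Claude

*Autonomous unpublished manuscript*

**Table of Contents**

1. Introduction
2. Stokes data and general identities
3. The limiting equation and Painlevé V
4. A model problem at the edge
5. Asymptotics and rigidity of the Physical solutions
6. Proofs of the theorems of Section 5

References

## 1. Introduction

We take up two subjects left open by Grinevich and Novikov [1]. Both concern the string equation
$$[L,A]=1,\qquad L=-\partial_x^2+u(x),\qquad \operatorname{ord}A=2k+1 .$$
For $k=1$ it reduces to the first Painlevé equation $u_{xx}-3u^2=x$. Its **Physical solutions** form a one-parameter family with a common asymptotic series
$$u\sim\sqrt{-x/3}\,\Big(1+\sum_{i\ge1}a_i\tau^{-2i}\Big),\qquad \tau=(-x)^{5/4}\to+\infty. \tag{1}$$

For this family, [1] constructs joint semiclassical solutions of the Lax pair and finds the Stokes multipliers. It deduces that the Lax operator in the spectral variable has a semiclassical zero mode, and it conjectures that this property determines the series (1). Higher $k$ are not treated there.

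Much more is now known for each fixed $k$. The isomonodromic description of the hierarchy and its relation to matrix models are due to Moore [2], David [3] and Fokas, Its and Kitaev [4]. For $k=1$, Kapaev [5] gave a Riemann–Hilbert analysis, and Alameddine, Marchal, Nikolaev and Orantin [6] proved Borel summability of the joint solutions, including at the double turning point. Dai and Zhang [7] constructed truncated solutions for all $k$. For even $k$, a real solution without real poles was constructed by Claeys and Vanlessen [8] ($k=2$) and by Claeys [9]. I know of no earlier result on the limit $k\to\infty$ of these solutions, and of no proof of the conjecture.

Our first result describes the Physical solutions of large order, and the joint solutions of their Lax pairs, at finite complex $x$.

**As $k\to\infty$, the Physical solutions with bounded Stokes data converge, with error $O(k^{-2/3})$, to a single function $u_\infty$. It has no real poles, is expressed through a Painlevé V transcendent, and satisfies $[L,A]=L^2-1$ with an operator $A$ of order three.**

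The limit depends neither on the parity of $k$ nor on the free Stokes multipliers. Its initial data are explicit. In particular,
$$\lim_{k\to\infty}u_k(0)=\frac49+\frac{16}{3}\,\frac{\Gamma(3/4)^4}{\Gamma(1/4)^4}.$$
Novikov expected the Physical solutions to have a hidden symmetry [1, §1]. Here an equation of order $2k$ collapses to one of order two, so such a symmetry does appear in the limit. We claim nothing about it at finite $k$.

Our second result is a quantitative converse to the semiclassical theory of [1], for $k=1$.

**The conjecture of Grinevich and Novikov is true. Let $u$ be a real function, not assumed to solve any equation, and close to $\sqrt{-x/3}$ in the sense of (14) below. Its Lax operator has a semiclassical zero mode if and only if it has the asymptotic series (1).**

The precise statements are in Section 5. We use the steepest descent method of Deift and Zhou [10] and the vanishing-lemma argument of [11]. The new analytic ingredient is the model problem of Section 4.

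## 2. Stokes data and general identities

Put $\zeta=-\lambda$, where $\lambda$ is the spectral parameter of $L$, and
$$n=k+\tfrac32,\qquad \theta_k=(-1)^k\zeta^{n}.$$
All powers and logarithms are principal. Let
$$U(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\quad V(s)=\begin{pmatrix}1&0\\s&1\end{pmatrix},\quad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
We write $U=U(1)$ and $V=V(1)$, so that $VJV=U$. The matrix
$$Z(\zeta,x)=\zeta^{-\sigma_3/4}\begin{pmatrix}1&i\\1&-i\end{pmatrix}e^{x\sqrt\zeta\,\sigma_3}$$
has determinant $-2i$ and satisfies $Z_+=Z_-J$ on the negative axis.

Consider the rays
$$\gamma_m:\ \arg\zeta=\frac{\pi m}{n}\quad(|m|\le k,\ m\equiv k \bmod 2),\qquad \ell_\pm:\ \arg\zeta=\pm\Big(\pi-\frac{\pi}{2n}\Big).$$
The $\gamma_m$ are oriented away from $0$. The $\ell_\pm$ and the negative axis are oriented towards $0$. The $+$ side of a contour is its left side. We have $\theta_k=|\zeta|^n$ on $\gamma_m$ and $\theta_k=-|\zeta|^n$ on $\ell_\pm$.

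Choose complex numbers $s_m$ with $\sum s_m=1$. We look for a piecewise holomorphic matrix $\Psi_k(\zeta,x)$, bounded at $0$, with jumps $\Psi_+=\Psi_-G$, where
$$G=U(s_m)\ \text{on }\gamma_m,\qquad G=V\ \text{on }\ell_\pm,\qquad G=J\ \text{on }(-\infty,0),$$
and with
$$\Psi_k=\big(I+Y\zeta^{-1}+O(\zeta^{-2})\big)\,Z\,e^{-\theta_k\sigma_3},\qquad\zeta\to\infty. \tag{2}$$

**We call $u_k=2\,\partial_xY_{12}$ the Physical solution of order $k$ with Stokes data $(s_m)$.**

This family has $k$ parameters, and the $k$ Stokes multipliers between consecutive rays $\gamma_m$ vanish. For $k=1$ these are, up to rescaling, the Stokes data of the family (1) found in [1, Corollary 1]. For even $k$, the data $s_0=1$ and $s_m=0$ for $m\neq0$ give the pole-free solution of [9], after a rescaling and a reflection of $x$.

We recall why $u_k$ solves the string equation. The jumps are constant, so the logarithmic derivatives of $\Psi_k$ in $x$ and $\zeta$ are entire in $\zeta$. By (2) they are polynomials. For $\hat\Psi=V(Y_{12})\Psi_k$ one finds
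$$\hat\Psi_x=Q\hat\Psi,\qquad \hat\Psi_\zeta=\Lambda\hat\Psi,\qquad Q=\begin{pmatrix}0&1\\u+\zeta&0\end{pmatrix},\quad u=2\partial_xY_{12}. \tag{3}$$
The entry $\Lambda_{12}$ has degree $k$ and a constant leading coefficient. Hence the first row $(\psi,\varphi)$ of $\Psi_k$ satisfies $L\psi=\lambda\psi$ and $\partial_\lambda\psi=A\psi$ with $\operatorname{ord}A=2k+1$. This gives $[L,A]=1$. The computation in [9, §2.2], which uses only (2) and the constancy of the jumps, identifies this equation as the $k$-th member of the Painlevé I hierarchy with zero lower times.

We shall solve two auxiliary jump problems by one principle. Suppose that near every point of the sphere we have chosen a local matrix solution $P_i$ with constant non-zero determinant. It may be singular at the point itself, but the quotients $P_iP_j^{-1}$ must be holomorphic on overlaps. Call a matrix or a row *admissible* if locally it equals $P_i$ multiplied on the left by a holomorphic factor.

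**Lemma 1.** *Either there is a unique admissible matrix whose factor at $\infty$ equals $I$, or there is a non-zero admissible row whose factor vanishes at $\infty$.*

**Proof.** The quotients define a rank two bundle of degree zero. By the Birkhoff–Grothendieck theorem it is $\mathcal O(j)\oplus\mathcal O(-j)$ with $j\ge0$. The two cases are $j=0$ and $j>0$. ∎

## 3. The limiting equation and Painlevé V

The matrix $JU^{-1}$ has trace $1$ and determinant $1$, so its eigenvalues are $e^{\pm i\pi/3}$. Choose $C_-\in SL_2(\mathbb C)$ with $C_-JU^{-1}C_-^{-1}=e^{i\pi\sigma_3/3}$, and put $C_+=C_-U$. Then
$$P_0(\xi)=\xi^{\sigma_3/6}C_\pm\qquad(\pm\operatorname{Im}\xi>0) \tag{4}$$
has the jump $J$ on $(-\infty,0)$ and the jump $U$ on $(0,\infty)$. From now on, real intervals and horizontal lines are oriented to the right.

The **limiting problem** has the jump $J$ on $(-\infty,-1)$ and the jump $U$ on $(-1,1)$. We choose the local solutions
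$$P_0(\zeta+1)\ \text{ at }-1,\qquad U\Big(\frac{\log(\zeta-1)}{2\pi i}\Big)\ \text{ at }1,\qquad Z(\zeta,x)\ \text{ at }\infty,$$
and piecewise constant ones elsewhere. Let
$$\Psi_\infty=\big(I+Y\zeta^{-1}+O(\zeta^{-2})\big)Z$$
be the admissible matrix of Lemma 1, when it exists. Put $u_\infty=2\partial_xY_{12}$.

**Proposition 1.** *The matrix $\Psi_\infty$ exists and is holomorphic in $x$ outside a closed discrete set $\Theta\subset\mathbb C$, and it is meromorphic in $x$ on $\mathbb C$. The set $\Theta$ contains no real points.*

**Proof.** Let $x$ be real, and let $(g,w)$ be an admissible row whose factor vanishes at $\infty$. The function $w(\zeta)\overline{g(\bar\zeta)}$ is holomorphic off the real axis. It is $O(|\zeta|^{-3/2})$ at infinity and $O(|\zeta\mp1|^{-1/3})$ at $\pm1$. Cauchy's theorem in the two half-planes, together with the jump relations, gives
$$0=\int_{\mathbb R}(w_+\bar g_--w_-\bar g_+)=\int_{-\infty}^{-1}\big(|g_+|^2+|g_-|^2\big)+\int_{-1}^1|g|^2 .$$
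So $g=0$. The jump $J$ then gives $w=0$, and Lemma 1 yields existence.

For complex $x$ the problem is equivalent to the canonical factorization of $\Psi_\infty(\zeta,0)Z(\zeta,x)^{-1}$ on the circle $|\zeta|=2$. This matrix is entire in $x$ and is factorable for real $x$. The analytic Fredholm theorem completes the proof. ∎

**Proposition 2.** *Write $\tilde b=x/2-b$. The equation*
$$x\,b''=b\,\tilde b\left(8+\frac{b'^2}{b^2}-\frac{\tilde b'^2-1/9}{\tilde b^2}\right),\qquad b(0)=\frac{\Gamma(3/4)^2}{\sqrt6\,\Gamma(1/4)^2}, \tag{5}$$
*has exactly one solution holomorphic at $x=0$. In terms of it,*
$$u_\infty=\frac{2bb''-b'^2}{4b^2}-1,\qquad u_\infty(0)=\frac49+32\,b(0)^2. \tag{6}$$
*The function $y=-b/\tilde b$ of $t=x^2$ solves the Painlevé V equation with parameters $(\tfrac1{18},0,1,0)$:*
$$y_{tt}=\Big(\frac1{2y}+\frac1{y-1}\Big)y_t^2-\frac{y_t}{t}+\frac{y(y-1)^2}{18\,t^2}+\frac yt. \tag{7}$$
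*Finally, with $L=-\partial_x^2+u_\infty$ and $d=b-\tilde b$,*
$$[L,A]=L^2-1,\qquad A=\Big(\frac x2\partial_x-\frac14\Big)L-d\,\partial_x+\frac{d'}2. \tag{8}$$

**Proof.** Write $u=u_\infty$. The relations (3) hold as before, but now $\Lambda$ is traceless and rational, with simple poles at $\pm1$. Its residue $\Lambda_+$ at $1$ is nilpotent, and its residue $\Lambda_-$ at $-1$ has eigenvalues $\pm1/6$.

Let $b_\pm=(\Lambda_\pm)_{12}$. The expansion at infinity gives $\Lambda_{12}=x/(2\zeta)+O(\zeta^{-2})$, so $b_++b_-=x/2$. The local form at $1$ and the value $\det\Psi_\infty=-2i$ give
$$b_+=\psi(1,x)^2/(4\pi),\qquad \psi=(\Psi_\infty)_{11}. \tag{9}$$

The compatibility of (3) implies $\partial_x\Lambda_\pm=[Q(\pm1),\Lambda_\pm]$. Two entries of this relation give
$$(\Lambda_\pm)_{11}=-\tfrac12b_\pm',\qquad (\Lambda_\pm)_{21}=(u\pm1)b_\pm-\tfrac12b_\pm''.$$
The remaining entry and the two determinants give
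$$b_\pm'''=4(u\pm1)b_\pm'+2u'b_\pm, \tag{10}$$
$$2b_+b_+''-b_+'^2=4(u+1)b_+^2,\qquad 2b_-b_-''-b_-'^2=4(u-1)b_-^2-\tfrac19. \tag{11}$$

*The value at $x=0$.* At $x=0$ the system in $\zeta$ is Fuchsian, and $\Lambda_{12}=2b_+(0)/(\zeta^2-1)$. If $b_+(0)$ were zero, the two entries of the first row would solve the same first order equation and would be proportional. This contradicts the jump $U$.

So $\psi(\zeta,0)$ solves a second order Fuchsian equation whose only singular points are $1,-1,\infty$. The exponents are $(0,0)$ at $1$ and $\pm1/6$ at $-1$. At infinity one exponent is $1/4$, and the other is $3/4$ by the Fuchs relation. Since $\psi$ is holomorphic at $1$,
$$\psi(\zeta,0)=c\,(\zeta+1)^{1/6}\,{}_2F_1\Big(\tfrac5{12},\tfrac{11}{12};1;\tfrac{1-\zeta}2\Big).$$
The condition $\psi\sim\zeta^{-1/4}$ gives $c=2^{-5/12}\pi^{-1/2}\Gamma(\tfrac7{12})\Gamma(\tfrac{11}{12})$. By the Gauss multiplication formula,
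$$\Gamma(\tfrac7{12})\Gamma(\tfrac{11}{12})=2\pi\,3^{-1/4}\,\Gamma(\tfrac34)/\Gamma(\tfrac14).$$
Now (9) gives the initial value in (5) for $b=b_+$.

*The differential equations.* Eliminating $u$ from (11) gives (5), and the first identity in (11) gives the formula for $u$ in (6). At $x=0$ equation (5) forces $b'(0)=\frac5{36}-8b(0)^2$. For $j\ge2$, the Taylor coefficient of $x^j$ enters the terms of order $x^{j-1}$ with the factor $j^2$. This proves uniqueness.

The substitution $\tilde b=x/(2(1-y))$ turns (5) into
$$y''=\Big(\frac1{2y}+\frac1{y-1}\Big)y'^2-\frac{y'}x+\frac{2y(y-1)^2}{9x^2}+4y,$$
which is (7).

The sum and the difference of the two equations (10) are
$$u+\tfrac x2u'+2d'=0,\qquad 2ud'+u'd-\tfrac12d'''=-1.$$
The first gives $u(0)=1-4b'(0)$, which completes (6). Direct commutation gives
$$[L,A]=L^2-\big(u+\tfrac x2u'+2d'\big)L+\big(2ud'+u'd-\tfrac12d'''\big),$$
and (8) follows. ∎

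**Remark.** Equation (8) is a stationary equation for the master symmetry of KdV. This equation and its reduction to Painlevé V appear in the work of Adler [12], who found step-like solutions of it numerically. What is new here is that it arises as the limit of the string equations, with these particular parameters and initial data.

## 4. A model problem at the edge

Near $\zeta=-1$, on the scale $1/k$, the phase $\theta_k$ becomes an exponential. This leads to the following problem, which contains neither $k$ nor $x$.

Let $\tilde P_0=P_0V^{\mp1}$ in the half-strips $0<\pm\operatorname{Im}\xi<\pi/2$, $\operatorname{Re}\xi>0$, and let $\tilde P_0=P_0$ elsewhere. Since $VJV=U$, this matrix has the jump $J$ on the whole real axis. It has the jump $V$ on the right halves of the lines $\operatorname{Im}\xi=\pm\pi/2$.

**Proposition 3.** *There is a locally bounded, piecewise holomorphic matrix $P(\xi)$ with determinant $1$ such that*

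- *its jump on $\mathbb R$ is $J$;*
- *its jump on the lines $\operatorname{Im}\xi=\pm\pi/2$ is $V(\omega)$, where $\omega=\exp(-2e^{-\operatorname{Re}\xi})$;*
- *$P=(I+O(1/\xi))\tilde P_0$ uniformly as $\xi\to\infty$.*

**Proof.** Put $\vartheta=\mp ie^{-\xi}$ for $\pm\operatorname{Im}\xi>0$. Then $|e^{2\vartheta}|\le1$ for $|\operatorname{Im}\xi|\le\pi/2$, and $e^{2\vartheta}=\omega$ on the two lines.

*Local solutions.* In the finite plane take $Be^{\vartheta\sigma_3}$, where $B=I,\ V,\ VJ,\ U$ in the four regions cut out by the three lines, listed from bottom to top.

Near infinity we correct $\tilde P_0$ by a left factor $R_0$. It must have the jump
$$\tilde P_{0-}\,V\big(\omega-\mathbf 1_{\operatorname{Re}\xi>0}\big)\,\tilde P_{0-}^{-1}=I+O\big(|\xi|^{1/3}e^{-|\operatorname{Re}\xi|}\big)$$
on the four half-lines $\operatorname{Im}\xi=\pm\pi/2$, $|\operatorname{Re}\xi|\ge r$. For large $r$ this is a small-norm problem [13]. Its jump continues analytically, with exponential decay, to strips around the half-lines. So it has a solution with $\det R_0=1$ and $R_0=I+O(1/\xi)$ uniformly. We take $R_0\tilde P_0$ as the local solution at infinity.

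*Vanishing.* By Lemma 1, it remains to show that an entire row $f=(f_1,f_2)$ with
$$fBe^{\vartheta\sigma_3}=O(|\xi|^{-5/6})$$
is zero. In the strips $0<\pm\operatorname{Im}\xi<\pi/2$, multiply this row on the right by the bounded matrix $V(\pm e^{2\vartheta})$. We find that
$$\big(f_1e^{\vartheta},\,(f_1+f_2)e^{-\vartheta}\big)\quad\text{for }\operatorname{Im}\xi>0,\qquad \big(f_1e^{\vartheta},\,f_2e^{-\vartheta}\big)\quad\text{for }\operatorname{Im}\xi<0$$
are $O(|\xi|^{-5/6})$.

Put $f_1^*(\xi)=\overline{f_1(\bar\xi)}$ and note that $\overline{\vartheta(\bar\xi)}=\vartheta(\xi)$. Then $(f_1+f_2)f_1^*$ is $O(|\xi|^{-5/3})$ in the upper half-plane, and $f_2f_1^*$ is $O(|\xi|^{-5/3})$ in the lower one. Both have integral zero over $\mathbb R$. Subtracting gives $\int|f_1|^2=0$, so $f_1=0$.

Now consider the entire function $F=f_2\exp(-ie^{-\xi})$. It equals $f_2e^{-\vartheta}$ in the lower half-plane and $(f_2e^{-\vartheta})e^{2\vartheta}$ in the upper one. Hence it is bounded for $\operatorname{Im}\xi\le\pi/2$, and $|F|\le C\omega$ on the boundary line. Therefore
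$$\int_{\mathbb R}\frac{\log|F(a+i\pi/2)|}{1+a^2}\,da=-\infty.$$
A bounded holomorphic function in a half-plane with this property vanishes. So $f_2=0$. ∎

## 5. Asymptotics and rigidity of the Physical solutions

We say that the Stokes data are **bounded by $M$** if $|s_m|\le M$ for all $m$ and $s_m=0$ for $|m|>M$. This includes the pole-free solutions for even $k$. For odd $k$ it includes the data $s_1+s_{-1}=1$ with $|s_{\pm1}|\le M$, which are the direct analogue of the family of [1].

**Theorem 1.** *Fix $M\ge1$, $\delta>0$ and a compact set $K\subset\mathbb C\setminus\Theta$. For all sufficiently large $k$, all Stokes data bounded by $M$ and all $x\in K$, the matrix $\Psi_k$ exists and*
$$u_k(x)=u_\infty(x)+O(k^{-2/3}). \tag{12}$$
*The same estimate holds for each $x$-derivative. For $|\zeta|\ge\delta$ and $\delta\le|\arg\zeta|\le\pi-\delta$,*
$$\Psi_k(\zeta,x)=\big(I+O(k^{-2/3})\big)\,\Psi_\infty(\zeta,x)\,e^{-\theta_k\sigma_3}. \tag{13}$$
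*Two such solutions $u_k$ of the same order differ on $K$ by $O(1/k)$. All estimates are uniform in $x$, $\zeta$ and the Stokes data.*

Together with Propositions 1 and 2, this gives the following.

**Corollary 1.** *Fix $M$ and $X$. For large $k$, even or odd, the Physical solutions with data bounded by $M$ have no poles in a fixed complex neighbourhood of $[-X,X]$. Their values at the origin are*
$$u_k(0)=\frac49+\frac{16}3\,\frac{\Gamma(3/4)^4}{\Gamma(1/4)^4}+O(k^{-2/3}).$$

For comparison, every real solution of the equation with $k=1$ has real poles. The corollary shows that any real poles of the Physical solutions of odd order leave every bounded interval as the order grows.

**Remark.** The normalization of the phase matters little. Replacing $\theta_k$ by $c_k\theta_k$ with $c_k>0$ replaces $u_k(x)$ by $a\,u_k(\sqrt a\,x)$, where $a=c_k^{-1/n}$. So (12) persists whenever $|\log c_k|=O(\log k)$. We do not claim that the exponent $2/3$ is optimal.

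We now return to $k=1$. Put $x=-\tau^{4/5}$ and $u=\sqrt{-x/3}\;v(\tau)$. The rescaled Lax operator of [1, §5] is
$$\hat A_v=\frac1\tau\partial_\mu-\Lambda_v,\qquad \Lambda_v=-\frac5{12}\begin{pmatrix}p&\mu-v\\ \alpha(\mu^2+\mu v+v^2-3)&-p\end{pmatrix},$$
where
$$p=\frac{v'}2+\frac{v}{5\tau},\qquad\alpha=\frac8{25\sqrt3}.$$
It is defined for any real $C^1$ function $v$. We measure how far it is from having a Dirichlet zero mode by
$$\Delta_v(\tau)=\inf\big\{\|\hat A_v\psi\|:\ \psi\in H_0^1((-2,3);\mathbb R^2),\ \|\psi\|=1\big\},$$
with $L^2$ norms.

Corollary 2 of [1] states that, for a real Physical solution $v_*$, the equation $\hat A_{v_*}\psi=0$ has a normalized solution whose values at $\mu=-2$ and $\mu=3$ are exponentially small. Subtracting the linear function with these boundary values shows that $\Delta_{v_*}=O(e^{-c\tau})$ for some $c>0$. The conjecture stated right after that corollary says that this property determines the series (1).

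**Theorem 2.** *Let $v_1,v_2$ be real $C^1$ functions satisfying*
$$|v-1|+|v'|=o(\tau^{-1/2}),\qquad\tau\to+\infty. \tag{14}$$
*Let $\varepsilon(\tau)>0$ be non-increasing and $O(1/\tau)$. If $\Delta_{v_1},\Delta_{v_2}\le\varepsilon$, then for large $\tau$*
$$|v_1-v_2|+|v_1'-v_2'|\le C\varepsilon(\tau),$$
*with an absolute constant $C$.*

**Corollary 2 (the Grinevich–Novikov conjecture).** *Let $v$ satisfy (14), and let $v_*$ be a real Physical solution. Then $\Delta_v=O(\tau^{-N})$ for all $N$ if and only if the same is true of $|v-v_*|+|v'-v_*'|$. Likewise, one of these quantities is exponentially small if and only if the other is. In particular, the zero mode property determines every coefficient of (1).*

**Proof.** One direction is Theorem 2, applied to $v$ and $v_*$. The other follows from
$$|\Delta_v-\Delta_{v_*}|\le\sup_\mu\|\Lambda_v-\Lambda_{v_*}\|\le C\big(|v-v_*|+|v'-v_*'|\big).\qquad∎$$

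**Remark.** In [1] and [6], regularity at the double turning point $\mu=1$ is deduced from the Painlevé equation. In topological recursion, such regularity is used to reconstruct the expansion attached to a solution [14]. Theorem 2 assumes no differential equation for $v$ and no expansion.

**Remark.** The $o$ in (14) cannot be replaced by $O$. Let $\rho=\sqrt{3\alpha}$, $c^2=24/(5\rho)$ and $v=1+c\tau^{-1/2}$. In the variable $\eta=\sqrt\tau(\mu-1)$,
$$\Lambda_v=-\frac5{12\sqrt\tau}\begin{pmatrix}0&\eta-c\\\rho^2(\eta+c)&0\end{pmatrix}+O\Big(\frac{1+\eta^2}\tau\Big).$$
The leading system has the solution $\big(\eta-\tfrac c2,\ \rho(\eta+\tfrac c2)\big)e^{-5\rho\eta^2/24}$. Cutting it off gives $\Delta_v=O(1/\tau)$, although $v-v_*\sim c\tau^{-1/2}$.

## 6. Proofs of the theorems of Section 5

### Proof of Theorem 1

Enlarge $K$ slightly inside $\mathbb C\setminus\Theta$, and discard the rays $\gamma_m$ with $|m|>M$. Put $\omega=e^{-2|\zeta|^n}$. The matrix $\Phi=\Psi_ke^{\theta_k\sigma_3}$ must have the jumps
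$$U(s_m\omega)\ \text{on }\gamma_m,\qquad V(\omega)\ \text{on }\ell_\pm,\qquad J\ \text{on }(-\infty,0), \tag{15}$$
and must behave like $(I+O(1/\zeta))Z$ at infinity. We build an approximation $T$ to it. Let $D_\pm$ be the discs about $\pm1$ of a fixed radius $r<1/4$, small compared with $\delta$.

**Step 1. Outside the discs.** Let $\Gamma_m$ be the path that runs from $0$ along $\gamma_m$ to the unit circle, and then along the short arc to $1$. Let $w_m(\zeta)$ be the winding number about $\zeta$ of $\Gamma_m$ followed by the segment from $1$ to $0$. Define $\tilde\Psi=\Psi_\infty S$, where

- $S=V^{\mp1}$ in the thin sector of the unit disc between the negative axis and $\ell_\pm$;
- $S=U(\sum s_mw_m)$ elsewhere.

We have $VJV=U$ and $\sum s_m=1$. Therefore $\tilde\Psi$ has the jumps (15), with $\omega$ replaced by the indicator $\mathbf 1$ of the unit disc. Its only other jumps are on arcs of the unit circle within $O(1/k)$ of $\pm1$, and these arcs lie in $D_\pm$ for large $k$.

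Outside the discs put $T=\tilde\Psi$. There
$$\|T^{\pm1}\|\le C(1+|\zeta|)^{1/4}e^{|x||\zeta|^{1/2}}. \tag{16}$$

**Step 2. The disc $D_+$.** Put
$$c_\infty(\zeta)=\frac1{2\pi i}\int_0^1\frac{dt}{t-\zeta},\qquad c_k(\zeta)=\sum_m\frac{s_m}{2\pi i}\int_{\gamma_m}\frac{\omega(t)\,dt}{t-\zeta}.$$
The matrix $\Psi_\infty U(-c_\infty)$ is holomorphic in $D_+$. Hence $T=\Psi_\infty U(c_k-c_\infty)$ has exactly the jumps (15) there. Moreover,
$$T\tilde\Psi^{-1}=\Psi_\infty U(q)\Psi_\infty^{-1},\qquad q=c_k-\sum_m\frac{s_m}{2\pi i}\int_{\Gamma_m}\frac{dt}{t-\zeta}.$$

The function $q$ is a sum of Cauchy integrals of two kinds. Those over the arcs are $O(1/k)$ on $\partial D_+$, because the arcs have length $O(1/k)$. Those over the rays have density $\omega-\mathbf 1$, whose $L^1$ norm is $O(1/k)$. Where $\big||t|-1\big|>r/2$, this density and its derivative are exponentially small in $k$, which controls the points where the rays cross $\partial D_+$. Thus
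$$T\tilde\Psi^{-1}=I+O(1/k)\quad\text{on }\partial D_+. \tag{17}$$

**Step 3. The disc $D_-$.** Put $\xi=-n\log(-\zeta)$. This conformal map sends the negative axis to $\mathbb R$ and $\ell_\pm$ to the lines $\operatorname{Im}\xi=\pm\pi/2$, preserving orientation. Since $e^{-\operatorname{Re}\xi}=|\zeta|^n$, it sends (15) exactly to the jumps of Proposition 3.

By the local form of $\Psi_\infty$ at $-1$, the matrix
$$E(\zeta)=\Psi_\infty(\zeta)\,P_0\big(-\log(-\zeta)\big)^{-1}$$
is holomorphic and invertible near the closure of $D_-$. It does not depend on $k$. By (4), $\tilde\Psi=E\,n^{-\sigma_3/6}\tilde P_0(\xi)$ in $D_-$. Define
$$T=E\,n^{-\sigma_3/6}P(\xi).$$
This matrix has exactly the jumps (15) in $D_-$. On $\partial D_-$ we have $|\xi|\ge cn$, so
$$T\tilde\Psi^{-1}=E\,n^{-\sigma_3/6}\big(I+O(1/n)\big)\,n^{\sigma_3/6}E^{-1}=I+O(k^{-2/3}). \tag{18}$$

**Step 4. The error.** We seek $\Phi=RT$ with $R\to I$ at infinity. The matrix $R$ has jumps only on $\partial D_\pm$ and on the parts of $\gamma_m$ and $\ell_\pm$ outside the discs.

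On those rays $\big||\zeta|-1\big|\ge r/2$ for large $k$. By (16), the jump there differs from $I$ by at most
$$C\,|\omega-\mathbf 1|\,(1+|\zeta|)^{1/2}e^{2|x||\zeta|^{1/2}}.$$
This is exponentially small in $k$ in $L^1\cap L^\infty$. On the circles we have (17) and (18).

The contour consists of a bounded number of circles, segments and rays. The norms of its Cauchy operators in $L^2$ are therefore bounded uniformly in $k$. By the small-norm theorem [10, 13], $R$ exists for large $k$ and is holomorphic in $x$. It equals $I+O(k^{-2/3})$ at a fixed positive distance from the contour, and
$$R=I+R_1\zeta^{-1}+O(\zeta^{-2}),\qquad R_1=O(k^{-2/3}).$$

Thus $\Psi_k=RTe^{-\theta_k\sigma_3}$ solves the problem of Section 2. In the region of (13) we have $T=\Psi_\infty$ for large $k$, which proves (13). The coefficients $Y$ of $\Psi_k$ and $\Psi_\infty$ differ by $R_1$. Cauchy's estimates in $x$ now give (12) and its derivatives.

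Finally, the jump (18) does not depend on the Stokes data, and all other jumps of $R$ are $I+O(1/k)$. So for two sets of data the jumps differ by $O(1/k)$. By the resolvent identity, so do the two matrices $R_1$. **Theorem 1 is proved.**

### Proof of Theorem 2

We first find the shape of an approximate zero mode. Put $\rho=\sqrt{3\alpha}$ and $\mathbf e=(1,\rho)^T$. Let $G(\eta)$ be the positive multiple of $e^{-5\rho\eta^2/24}$ for which $G\mathbf e$ has norm $1$ in $L^2(\mathbb R)$.

**Lemma 2.** *Let $v$ satisfy (14). Let $\psi=\psi_\tau\in H_0^1((-2,3);\mathbb R^2)$ satisfy $\|\psi\|=1$ and $\|\hat A_v\psi\|=O(1/\tau)$. Extend $\psi$ by zero and put $\chi(\eta)=\tau^{-1/4}\psi(1+\eta/\sqrt\tau)$. Then, with a suitable sign for each $\tau$, we have $\pm\chi\to G\mathbf e$ in $L^2(\mathbb R)$.*

**Proof.** Put $t=\mu-1\in(-3,2)$ and $w=v-1$. Then
$$\Lambda_v=-\frac5{12}\begin{pmatrix}p&t-w\\ \alpha\big((t+w)(t+3)+w^2\big)&-p\end{pmatrix},\qquad w,\ p=o(\tau^{-1/2}).$$
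In the expression for $\tau^{-1}\partial_\mu(\psi_1\psi_2)$ the diagonal entries cancel. Multiply this expression by $t$ and integrate by parts. We obtain
$$\int\Big[t(t-w)\psi_2^2+\alpha t\big((t+w)(t+3)+w^2\big)\psi_1^2\Big]dt=O(1/\tau).$$
Since $|tw|\le(t^2+w^2)/2$, it follows that
$$\int t^2\big(\psi_2^2+(t+3)\psi_1^2\big)\,dt=O(1/\tau). \tag{19}$$
Consequently $\|\Lambda_v\psi\|=O(\tau^{-1/2})$ and $\|\partial_\mu\psi\|=O(\tau^{1/2})$.

We now bound the integral of $|\psi|^2$ away from $t=0$. Let $l=\tau^{-2/3}$.

- Over $(-3,-3+l)$ it is at most $l^2\|\partial_\mu\psi\|^2=O(\tau^{-1/3})$, because $\psi$ vanishes at the endpoint.
- Over $(-3+l,-1)$ it is $O(1/(\tau l))=O(\tau^{-1/3})$, by (19).
- Over the set $t>-1$, $|t|>N\tau^{-1/2}$ it is $O(N^{-2})$, again by (19).

So the functions $\chi$ are bounded in $H^1(\mathbb R)$, and no mass escapes to infinity. Every sequence $\tau\to\infty$ therefore has a subsequence along which $\chi$ converges in $L^2$. The limit is real, has norm $1$, and solves
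$$\chi'=-\frac{5\eta}{12}\begin{pmatrix}0&1\\\rho^2&0\end{pmatrix}\chi.$$
The only such functions are $\pm G\mathbf e$. **Lemma 2 is proved.**

Now choose unit vectors $\psi^{(j)}\in H_0^1$ with $\|\hat A_{v_j}\psi^{(j)}\|\le2\varepsilon$, for $j=1,2$. Let $\{a,b\}=a_1b_2-a_2b_1$. For a traceless matrix $\Lambda$ we have $\{\Lambda a,b\}=-\{a,\Lambda b\}$. Integration by parts then gives
$$\int\big\{\psi^{(1)},(\Lambda_{v_1}-\Lambda_{v_2})\psi^{(2)}\big\}\,d\mu=\int\Big(\big\{\hat A_{v_1}\psi^{(1)},\psi^{(2)}\big\}+\big\{\psi^{(1)},\hat A_{v_2}\psi^{(2)}\big\}\Big)d\mu. \tag{20}$$
The right side is at most $4\varepsilon$ in absolute value.

Put $z=v_1-v_2$. We have the exact identity
$$\Lambda_{v_1}-\Lambda_{v_2}=-\frac5{12}\Big[\Big(\frac{z'}2+\frac z{5\tau}\Big)\sigma_3+zH\Big],\qquad H=\begin{pmatrix}0&-1\\\alpha(\mu+v_1+v_2)&0\end{pmatrix}.$$
At $\mu=v_1=v_2=1$ we have $\{\mathbf e,\sigma_3\mathbf e\}=-2\rho$ and $\{\mathbf e,H\mathbf e\}=2\rho^2$. By Lemma 2, the left side of (20) equals
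$$\pm\frac5{12(1+\rho^2)}\Big[\big(\rho+o(1)\big)z'-\big(2\rho^2+o(1)\big)z\Big].$$
Hence, for large $\tau$ and with an absolute constant $C_1$,
$$|z'-2\rho z|\le\rho|z|+C_1\varepsilon. \tag{21}$$

Suppose that $|z|>2C_1\varepsilon/\rho$ at some large $\tau$. Then (21) gives $|z|'\ge\rho|z|/2$ there. Since $\varepsilon$ does not increase, both inequalities persist for all larger $\tau$. So $z$ grows exponentially, which contradicts (14).

Therefore $|z|\le2C_1\varepsilon/\rho$, and (21) gives $|z'|\le7C_1\varepsilon$. **Theorem 2 is proved.**
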